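\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\br}{\mathbf r}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}

\title{A characterization of the reaction networks\\ that admit a saddle-node bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

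\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient structural conditions for a chemical reaction network to admit a nondegenerate saddle-node bifurcation at a positive equilibrium. Conservation laws are allowed. For general monotone kinetics and for Hill kinetics, the condition is that some irreducible factor of the symbolic Jacobian determinant has coefficients of both signs and does not divide the next coefficient of the characteristic polynomial. For Michaelis--Menten kinetics there is exactly one further obstruction, which we describe combinatorially. We also characterize the networks with two nondegenerate equilibria under Michaelis--Menten kinetics, and we show that deciding these properties is NP-hard.
\end{abstract}

\section{Introduction}

A biochemical switch needs several equilibria under the same external conditions. The simplest way for such equilibria to appear is in pairs, at a saddle-node bifurcation. Since reaction rates are seldom known, one would like to decide from the list of reactions whether this bifurcation can take place. We use the following standard formulation.

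\begin{theorem}[Saddle-node bifurcation, \cite{GH}]\label{SN}
Let $\dot u=g(u,\lambda)$ be a smooth one-parameter family on an open subset of $\R^n$, with $g(\bar u,\lambda^*)=0$. Suppose that at $(\bar u,\lambda^*)$:
\begin{enumerate}
\item[(SN1)] zero is an algebraically simple eigenvalue of $D_ug$, with right and left eigenvectors $\hat v$ and $\hat w$, and no other eigenvalue lies on the imaginary axis;
\item[(SN2)] $\langle \hat w,\partial_\lambda g\rangle\ne0$;
\item[(SN3)] $\langle \hat w,D_u^2g[\hat v,\hat v]\rangle\ne0$.
\end{enumerate}
Then, locally, there are two hyperbolic equilibria for $\lambda$ on one side of $\lambda^*$ and none on the other side.
\end{theorem}

The concentrations $x>0$ in a network with stoichiometric matrix $S$ obey
\begin{equation}\label{ode}
\dot x=Sf(x).
\end{equation}
Following \cite{V23}, we call a smooth rate $f_j$ \emph{monotone chemical} if it is positive, depends only on the reactants of reaction $j$, and has a positive partial derivative with respect to each of them. The question of \cite{V23}, and of this paper, is which networks satisfy (SN1)--(SN3) for some choice of such rates.

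The closest earlier work is that of Vassena \cite{V23}. For networks without conservation laws, its main theorem gives a sufficient condition: the existence of an \emph{SN-pair} of Child Selections. Condition (SN1) is treated there through the simplicity of the eigenvalue zero. For Michaelis--Menten kinetics, (SN3) is obtained under a further inequality when the pair is at distance one, and larger distances are left open. A change of sign of the Jacobian determinant is necessary, but it is not sufficient: in the example of \cite{V22}, the determinant shares a factor with the trace of the adjugate, and the eigenvalue zero is never simple.

The symbolic approach was developed further in \cite{Hunt,VS,BiRNe}, at the level of the spectrum of the Jacobian. Kuhrs, Telek and Vassena \cite{KTV} identified the factorization of the determinant with the buffering structures of the network, which were known to localize bifurcations \cite{OTM}. For general kinetics, the existence of multiple, possibly degenerate, equilibria is understood through injectivity and concordance \cite{SF,BP}. For saddle-nodes under mass action we refer to \cite{Ban} and the references there. We are not aware of an earlier necessary and sufficient condition for (SN1)--(SN3) under general, Hill or Michaelis--Menten kinetics.

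Let $P$ and $A$ be the determinant and the trace of the adjugate of the Jacobian on $\im S$, regarded as polynomials in the derivatives of the rates. Our main result reads as follows.

\begin{thm*}
A network that has a positive flux admits a saddle-node bifurcation if and only if $P\not\equiv0$ has an irreducible factor with coefficients of both signs that does not divide $A$. It admits one under Michaelis--Menten kinetics if and only if there is such a factor that is not \emph{flat}.
\end{thm*}

Flatness is a condition on the monomials of the factor, given in Definition \ref{flat}. The necessity in the first statement is easy. The work lies in excluding purely imaginary eigenvalues along the zero set of the factor, and in finding all cases in which Michaelis--Menten kinetics forces (SN3) to fail.

Sections \ref{setting} and \ref{CS} fix the language, and Section \ref{main} states the results. Sections \ref{zero}--\ref{MM} present the intermediate steps. Examples follow in Section \ref{examples} and a discussion in Section \ref{discussion}. All proofs are collected in Section \ref{proofs}.

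\section{Setting}\label{setting}

A network consists of a set $\bM$ of $M$ species and a finite set $\bE$ of irreversible reactions
\[
j:\quad \sum_m s^j_m\,m\ \longrightarrow\ \sum_m\tilde s^j_m\,m,\qquad s^j_m,\tilde s^j_m\in\R_{\ge0}.
\]
A species $m$ is a \emph{reactant} of $j$ if $s^j_m>0$. Reactions without reactants have constant rates. We put $S_{mj}=\tilde s^j_m-s^j_m$ and $n=\rank S\ge1$.

A \emph{flux} is a strictly positive vector $\br\in\ker S$. Without a flux there are no positive equilibria, so we assume throughout that one exists. Two reactions $j,k$ are \emph{coupled} if $r_j/r_k$ is the same for all fluxes; this is the full coupling of \cite{Bur}. Equivalently, the coordinates $j$ and $k$ are proportional linear forms on $\ker S$. We call the equivalence classes $K\subseteq\bE$ \emph{coupling classes}.

Write $S=CB$, where $C$ has $n$ columns and $B$ has $n$ rows. The \emph{compatibility class} $\bar x+\im S$ is invariant. In the coordinates $x=\bar x+Cu$, system \eqref{ode} becomes $\dot u=Bf(\bar x+Cu)$. The network \emph{admits a saddle-node bifurcation} if this system satisfies (SN1)--(SN3) at a positive equilibrium, for some smooth family $f(x,\lambda)$ of monotone chemical rates. An equilibrium is \emph{nondegenerate} if the Jacobian of this system is invertible there.

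As in \cite{V23}, \emph{Hill kinetics} means
\begin{equation}\label{hill}
f_j(x)=a_j\prod_{m:\,s^j_m>0}\left(\frac{x_m^{c^j_m}}{1+b^j_mx_m^{c^j_m}}\right)^{s^j_m},\qquad a_j,b^j_m,c^j_m>0,
\end{equation}
and \emph{Michaelis--Menten kinetics} is the case in which all $c^j_m=1$.

\section{Child Selections and blocks}\label{CS}

For each reactant $m$ of a reaction $j$, we regard $\partial f_j/\partial x_m$ as an independent variable $r'_{jm}$. We call this variable, or the pair $e=(j,m)$, a \emph{symbol}. Let $R=R(\br')$ be the matrix with entries $r'_{jm}$ at the symbols and zeros elsewhere. The Jacobian of \eqref{ode} is $G=SR$, and its restriction to $\im S$ has the matrix $L=BRC$. Put
\[
P=\det L,\qquad A=\tr\Adj L,
\]
with $A=1$ if $n=1$. Zero is an algebraically simple eigenvalue of $L$ exactly when $P=0\ne A$.

A \emph{$k$-Child Selection} $\bJ$ assigns, injectively, to each of $k$ species a reaction of which it is a reactant \cite{BF,Hunt}. We identify $\bJ$ with its set of $k$ symbols and write $\br'[\bJ]$ for their product. Its coefficient is $\alpha_\bJ=\det(S_{m,\bJ(m')})_{m,m'}$, where $m,m'$ run over the $k$ species. We call $\bJ$ \emph{nonzero} if $\alpha_\bJ\neq0$, and \emph{bad} if $(-1)^k\alpha_\bJ<0$. Since $\det(\Id-tL)=\det(\Id-tG)$, the Cauchy--Binet formula gives, as in \cite{Hunt},
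\begin{equation}\label{CB}
P=\sum_{|\bJ|=n}\alpha_\bJ\,\br'[\bJ],\qquad A=\sum_{|\bJ|=n-1}\alpha_\bJ\,\br'[\bJ].
\end{equation}

\begin{definition}
If $P\not\equiv0$, its irreducible factors over $\R$ are the \emph{blocks} of the network. If $P\equiv0$, there are no blocks. A block is \emph{mixed} if it has coefficients of both signs, and \emph{simple} if it does not divide $A$.
\end{definition}

We write $X_F$, $\bM_F$ and $\bE_F$ for the symbols, species and reactions that occur in a block $F$. By \eqref{CB}, $P$ has degree at most one in the symbols of any one species, and of any one reaction. Hence distinct blocks share no species and no reaction. Each block is homogeneous and \emph{multi-affine}, that is, of degree at most one in each variable. A nonzero $n$-Child Selection is the same as a choice of one monomial from each block. In particular, there is a mixed block if and only if two $n$-Child Selections have coefficients of opposite sign.

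Simplicity can also be read off from Child Selections. Since $A$ is multi-affine, $F$ divides $A$ exactly when, for every set $I$ of symbols outside $X_F$, the coefficients in $A$ of the monomials $J\cup I$, $J\subseteq X_F$, are a multiple of the coefficients of the monomials $J$ in $F$.

\begin{definition}[Flat blocks]\label{flat}
A mixed block $F$ is \emph{flat} if all of the following hold.
\begin{enumerate}
\item[(F1)] Each reaction of $\bE_F$ occurs in only one symbol of $X_F$.
\item[(F2)] Every monomial of $F$ involves all species of $\bM_F$.
\item[(F3)] For each coupling class $K$ that meets $\bE_F$, every monomial of $F$ omits exactly one reaction of $K\cap\bE_F$, and $s^j_m$ has the same value $s_K$ for all $(j,m)\in X_F$ with $j\in K$.
\end{enumerate}
\end{definition}

\section{Main results}\label{main}

\begin{theorem}\label{general}
The following are equivalent.
\begin{enumerate}
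\item[(i)] The network admits a saddle-node bifurcation.
\item[(ii)] It admits one under Hill kinetics, with all exponents $c^j_m$ equal to $1$ except at most one, which equals $2$.
\item[(iii)] It has a mixed simple block $F$.
\end{enumerate}
In (ii), the bifurcation parameter can be taken to be $a_\eta$, for any $\eta\in\bE_F$.
\end{theorem}

\begin{theorem}\label{thmMM}
The network admits a saddle-node bifurcation under Michaelis--Menten kinetics if and only if it has a mixed simple block $F$ that is not flat. Again any $a_\eta$ with $\eta\in\bE_F$ can serve as the bifurcation parameter.
\end{theorem}

Simplicity plays no role in multistationarity.

\begin{theorem}\label{multi}
Consider the property that, for some choice of rates, one compatibility class contains two nondegenerate positive equilibria.
\begin{enumerate}
\item[(a)] For monotone chemical rates, and for Hill kinetics, it holds if and only if there is a mixed block.
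\item[(b)] For Michaelis--Menten kinetics, it holds if and only if there is a mixed block that is not flat. If there is none, then any two distinct positive equilibria in one compatibility class are both degenerate.
\end{enumerate}
\end{theorem}

Part (a) is a nondegenerate version of known results \cite{SF,BP}, which we include for comparison with (b).

Next we relate Theorem \ref{general} to \cite{V23}, where $n=M$. An \emph{SN-pair} consists of two $M$-Child Selections with coefficients of opposite sign, subject to two requirements. First, no nonzero $M$-Child Selection is closer to both of them, in Hamming distance, than they are to each other. Second, some nonzero $(M-1)$-Child Selection, made of symbols of the pair, omits a species on which the two differ.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $n=M$. A block is simple as soon as some nonzero $(M-1)$-Child Selection omits one of its species. In particular, every SN-pair yields a mixed simple block.
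\item[(b)] If every species $m$ has an inflow $\emptyset\to m$, then no block is flat.
\item[(c)] If every species has an inflow and an outflow $m\to\emptyset$, then the network admits a saddle-node bifurcation if and only if it has a bad $k$-Child Selection for some $k$. In that case it admits one under Michaelis--Menten kinetics.
\end{enumerate}
\end{corollary}

Example I shows that an SN-pair is not necessary. The last result shows that none of our criteria can be replaced by a polynomial-time test, unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{NP}
For networks with integer stoichiometric coefficients, each of the properties characterized in Theorems \ref{general}, \ref{thmMM} and \ref{multi} is NP-hard to decide.
\end{proposition}

\section{Eigenvalues zero}\label{zero}

We work at typical points of the zero set of one block. A real zero of a polynomial is \emph{regular} if the gradient does not vanish there.

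\begin{lemma}\label{dense}
Let $F$ be an irreducible real multi-affine polynomial. A polynomial that is not divisible by $F$ is nonzero on an open dense subset of the regular zeros of $F$. Every mixed block has a positive regular zero.
\end{lemma}

\begin{definition}
A positive zero $\br'$ of a mixed block $F$ is \emph{generic} if $P/F$ does not vanish at $\br'$, and neither does the sum of any nonempty proper subset of the terms of $F$.
\end{definition}

None of these finitely many polynomials is divisible by $F$. By Lemma \ref{dense}, the generic zeros form a nonempty, relatively open subset of $\{F=0\}$. A mixed block is not divisible by a symbol, so $r'_e\,\partial F/\partial r'_e$ is a proper partial sum for each $e\in X_F$. In particular, generic zeros are regular.

Whenever $L$ has a one-dimensional kernel, we choose kernel vectors with $\Adj L=\hat v\hat w^T$ and put
\[
v=C\hat v,\qquad \omega=B^T\hat w,\qquad \varphi=Rv,\qquad y_{jm}=\omega_j\,r'_{jm}\,v_m .
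\]

\begin{lemma}\label{kernel}
We have $\varphi\in\ker S$. At a zero of a block $F$ where $\ker L$ is one-dimensional,
\begin{equation}\label{y}
y_e=\frac PF\; r'_e\,\frac{\partial F}{\partial r'_e}\qquad\text{for every symbol }e.
\end{equation}
At a generic zero of a mixed block $F$, the kernel is one-dimensional, and $y_e\neq0$ exactly for $e\in X_F$.
\end{lemma}

\section{Purely imaginary eigenvalues}\label{imag}

If $F$ is simple, Lemma \ref{dense} gives zeros at which $A\ne0$. For (SN1) we must also avoid the rest of the imaginary axis. This is not automatic, because we may only move within the hypersurface $\{F=0\}$.

\begin{proposition}\label{hyp}
Every mixed simple block has a nonempty, relatively open set of generic zeros at which (SN1) holds.
\end{proposition}

The network enters through one fact: a species whose concentration can change is consumed by some reaction, so its diagonal entry of $G$ is not the zero polynomial. The rest is linear algebra.

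\begin{lemma}\label{linalg}
Let $L(z)=\sum_m z_m\beta_m\gamma_m^T$, with finitely many vectors $\beta_m,\gamma_m\in\R^n$.
\begin{enumerate}
\item[(a)] Suppose $\gamma_m^T\beta_m\ne0$ for all but at most one $m$. Then $L(z)$ has no eigenvalue in $i\R\setminus\{0\}$ for a dense set of real $z$.
\item[(b)] Suppose $\gamma_m^T\beta_m\ne0$ for all $m$, and $\det L(z)\not\equiv0$. Let $\Phi$ be an irreducible factor of $\det L(z)$ that is not a multiple of a variable. Then $L(z)$ has no eigenvalue in $i\R\setminus\{0\}$ for a dense set of regular zeros $z$ of $\Phi$.
\end{enumerate}
\end{lemma}

\section{Nonlinear unfolding}\label{unfold}

Conditions (SN2) and (SN3) make sense whenever $\ker L$ is one-dimensional. They read
\[
\sum_j\omega_j\,\partial_\lambda f_j\neq0\qquad\text{and}\qquad Q:=\sum_j\omega_j\,D^2f_j(\bar x)[v,v]\ne0 .
\]
For $\lambda=a_\eta$, the first sum equals $\omega_\eta f_\eta(\bar x)/a_\eta$. By Lemma \ref{kernel}, \emph{(SN2) therefore holds at every generic zero of $F$, for every $\eta\in\bE_F$}.

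Given $\br'>0$, call a flux $\br$ and a point $\bar x>0$ \emph{admissible} if $r'_{jm}\bar x_m<s^j_mr_j$ for all symbols. The admissible pairs form a nonempty open subset of $\ker S\times\R^M$. The following realization of $\br$ and $\br'$ is taken from \cite{V23}.

\begin{lemma}\label{realize}
For an admissible pair and any exponents $c^j_m\ge1$, there are Hill rates with $f(\bar x)=\br$ and $Df(\bar x)=R(\br')$. For all Hill rates with these values and derivatives,
\begin{equation}\label{Q}
Q=\sum_j\frac{\omega_j}{r_j}\Big(\varphi_j^2+\sum_{m:\,s^j_m>0}\frac{(r'_{jm}v_m)^2}{s^j_m}\Big)-\sum_{(j,m)}(c^j_m+1)\,\frac{y_{jm}v_m}{\bar x_m}.
\end{equation}
In particular, at a generic zero of a mixed block we can achieve $Q\ne0$ with exponents as in Theorem \ref{general}(ii).
\end{lemma}

\section{Michaelis--Menten kinetics}\label{MM}

With all exponents equal to one, only $\br'$, $\br$ and $\bar x$ remain free in \eqref{Q}. The next result says exactly when this freedom suffices.

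\begin{proposition}\label{dichotomy}
Let $F$ be a mixed block, and consider Michaelis--Menten kinetics.
\begin{enumerate}
\item[(a)] If $F$ is flat, then $Q=0$ at every positive equilibrium where $F$ vanishes and $\ker L$ is one-dimensional.
\item[(b)] If $F$ is not flat, then every nonempty, relatively open set of generic zeros of $F$ contains a point at which $Q\ne0$ for some admissible pair.
\end{enumerate}
\end{proposition}

To prove (b), we turn the equation $Q=0$ into identities in the vector $y$ alone. By \eqref{y}, this vector is the value of the logarithmic Gauss map \cite{Kap} of $\{F=0\}$, and we need to know that it varies freely. Let $\mathbf 1_J\in\R^{X_F}$ be the exponent vector of a monomial $J$ of $F$. Let $Y$ be the span of all differences $\mathbf 1_J-\mathbf 1_{J'}$.

\begin{lemma}\label{gauss}
Let $\Sigma$ be a nonempty, relatively open set of generic zeros of a mixed block $F$. The vectors
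\[
\theta\,\big(r'_e\,\partial F/\partial r'_e\big)_{e\in X_F},\qquad \br'\in\Sigma,\quad\theta>0,
\]
lie in $Y$ and cover a nonempty open subset of $Y$.
\end{lemma}

The proof uses the classical fact that the fibres of a degenerate Gauss map are open subsets of affine spaces \cite{HN}. We include the argument.

\section{Examples}\label{examples}

In each example the reactions are numbered in the order listed, and $r'_{ji}$ stands for $r'_{jm_i}$.

\subsection{Example I: a saddle-node without an SN-pair}
Consider
\[
m_1\to m_2,\qquad m_1\to m_3,\qquad m_2\to m_1+m_2,\qquad m_2+m_3\to\emptyset .
\]
The fluxes are the positive multiples of $(1,1,2,1)$, and
\[
G=\begin{pmatrix}-r'_{11}-r'_{21}&r'_{32}&0\\ r'_{11}&-r'_{42}&-r'_{43}\\ r'_{21}&-r'_{42}&-r'_{43}\end{pmatrix},\qquad
\begin{aligned}P&=(r'_{11}-r'_{21})\,r'_{32}\,r'_{43},\\ A&=(r'_{11}+r'_{21})(r'_{42}+r'_{43})-r'_{11}r'_{32}.\end{aligned}
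\]
The two nonzero $3$-Child Selections differ only at $m_1$, and every monomial of $A$ involves $m_1$. So there is no SN-pair. The block $r'_{11}-r'_{21}$ is nevertheless mixed and simple, and the network admits a saddle-node bifurcation.

This block is flat, so Michaelis--Menten kinetics gives no saddle-node. An inflow to $m_3$ leaves $P$ and $A$ unchanged and uncouples reactions 1 and 2. With that inflow, Michaelis--Menten kinetics does give a saddle-node, and there is still no SN-pair.

\subsection{Example II: a flat block of degree two}
For
\[
m_1\to m_2,\qquad m_2\to m_1,\qquad m_1\to m_1+m_2,\qquad m_2\to\emptyset,
\]
we find $P=r'_{11}r'_{42}-r'_{22}r'_{31}$, and the coupling classes are $\{1,2\}$ and $\{3,4\}$. The single block is mixed, simple and flat. Here the obstruction can be seen directly. Under Michaelis--Menten kinetics, the equilibrium equations $1/f_1=1/f_2$ and $1/f_3=1/f_4$ are affine in $(1/x_1,1/x_2)$.

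\subsection{Example III: a conservation law}
For $m_1+m_2\to2m_1$ and $m_1\to m_2$, we have $n=1$, $P=r'_{11}-r'_{12}-r'_{21}$ and $A=1$. The block $P$ is mixed and simple, and it violates (F2). Hence Michaelis--Menten kinetics gives a saddle-node. Under mass action, each compatibility class contains at most one positive equilibrium.

\subsection{Example IV: multistationarity without a saddle-node}
The network of \cite{V22} is
\begin{gather*}
m_1+m_2\to2m_1,\qquad 2m_1\to2m_2,\qquad m_2\to m_2+m_3,\\
m_3\to m_1+m_3,\qquad m_2+m_3+m_4\to\emptyset,\qquad\emptyset\to m_4 .
\end{gather*}
It is shown there that $P=(r'_{11}-2r'_{21})r'_{32}r'_{43}r'_{54}$ and that the first factor divides $A$. Thus no saddle-node occurs. Reactions 1 and 2 are not coupled, so this block is not flat. By Theorem \ref{multi}, the network has two nondegenerate equilibria for suitable Michaelis--Menten rates.

\section{Discussion}\label{discussion}

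Once two $n$-Child Selections have opposite signs, several degeneracies might still prevent a saddle-node. Our results sort them completely. A multiple eigenvalue zero is forced along a block exactly when the block divides $A$. Along a simple block, purely imaginary eigenvalues are never forced, and neither is a failure of (SN2). A failure of (SN3) is never forced under Hill kinetics, and it is forced under Michaelis--Menten kinetics exactly for flat blocks.

When $n=M$, the blocks can be computed in polynomial time \cite{Mur,KTV}. The proof of Proposition \ref{NP} shows that it is already hard to decide whether one of them is mixed.

Two questions are not answered here. Under mass action, the condition of Theorem \ref{general} is necessary but, by Example III, not sufficient, and we offer no characterization. We also do not determine when the nonzero eigenvalues can all be placed in the left half-plane, so that one of the two equilibria is stable.

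\section{Proofs}\label{proofs}

\subsection*{Proofs of Section \ref{zero}}

\begin{proof}[Proof of Lemma \ref{dense}]
Suppose a polynomial $H$ vanishes at all zeros of $F$ near a regular zero. Write $F=F_0+zF_1$, where $F_0,F_1$ do not involve the variable $z$ and $F_1\neq0$ at that zero. Locally, $\{F=0\}$ is a graph over an open set of the other variables. Division gives $F_1^kH=gF+H_0$, with $H_0$ free of $z$. Then $H_0$ vanishes on an open set, so $H_0=0$. Since $F$ is prime and does not divide $F_1$, it divides $H$. This proves the first claim.

In a block, any given monomial dominates when its symbols are equal and large and the others equal $1$. So a mixed block takes both signs at positive points. Join two such points by changing one coordinate at a time. On one of these segments $F$ is affine, is nonconstant, and has a zero. This zero is regular.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
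We have $S\varphi=CL\hat v=0$. Jacobi's formula gives
\[
\partial P/\partial r'_{jm}=\tr\big(\Adj L\cdot Be_je_m^TC\big).
\]
If $\ker L$ is one-dimensional, this equals $\omega_jv_m$, and \eqref{y} follows from $F=0$. At a generic zero, the derivative of $P$ is nonzero exactly for the symbols in $X_F$. In particular $\Adj L\neq0$, so $\ker L$ is one-dimensional.
\end{proof}

\subsection*{Proofs of Section \ref{imag}}

\begin{proof}[Proof of Lemma \ref{linalg}]
In case (a), let $\K=\R(z)$ and call all variables \emph{free}. In case (b), let $\K$ be the field of fractions of $\R[z]/(\Phi)$, and call a variable free if it does not occur in $\Phi$. In that case $\K$ arises by adjoining the free variables, as indeterminates, to the subfield $\K_0$ generated by the variables of $\Phi$.

Factor $p(t)=\det(\Id-tL(z))$ in $\K[t]$ into irreducible polynomials with constant term $1$. Suppose that none of them is even in $t$. Then each factor $h(t)$ is coprime to $h(-t)$, so their resultant is a nonzero element of $\K$. On a dense set of the real points under consideration, all coefficients are defined and all these resultants are nonzero; in case (b) this is Lemma \ref{dense}. At such a point no factor has a root in $i\R$, since the conjugate of that root would be its negative. The lemma then follows, because the nonzero eigenvalues are the reciprocals of the roots of $p$.

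We therefore assume that $p$ has an even irreducible factor $h$, with $h(0)=1$ and $\deg h\ge2$, and derive a contradiction. For each $m$ we can write
\begin{equation}\label{rankone}
p=p_0+z_m\,t\,p_1,\qquad p_0(0)=1,\quad p_1(0)=-\gamma_m^T\beta_m,
\end{equation}
where $p_0$ and $p_1$ do not involve $z_m$.

\emph{Step 1: $h$ involves no free variable $z_m$ with $\gamma_m^T\beta_m\ne0$.}
Since $p(0)=1$, Gauss's lemma shows that $h$ and $p/h$ are polynomial in $z_m$. Suppose that $h$ involves $z_m$. Its leading coefficient with respect to $z_m$ is even in $t$ and vanishes at $t=0$, so it is divisible by $t^2$. This coefficient also divides $tp_1$, which contradicts $p_1(0)\neq0$.

In case (a), $h$ and $p/h$ lie in $\R[z,t]$, and $h$ involves at most one variable $z_m$. Setting the others to zero shows that $h$ divides $1-tz_m\gamma_m^T\beta_m$, which is impossible. From now on we are in case (b). Thus $h\in\K_0[t]$, and we put $d=\deg\Phi$.

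\emph{Step 2: $\deg h\ge d$.}
Let $z_m$ occur in $\Phi$, and write $\Phi=\Phi_0+z_m\Phi_1$ with $\Phi_0,\Phi_1$ in $D_m=\R[z_i:i\ne m]$. These two polynomials are nonzero and coprime, and $\K$ is the field of fractions of $D_m$. In $\K[t]$ we have
\[
\Phi_1p=\Phi_1p_0-t\,\Phi_0p_1\in D_m[t].
\]
By Gauss's lemma, a primitive multiple $\tilde h$ of $h$ divides this polynomial in $D_m[t]$. In particular $\tilde h(0)$ divides $\Phi_1$. Suppose a prime $\pi$ divides $\tilde h(0)$. Modulo $\pi$, the even polynomial $\tilde h$ is divisible by $t^2$, hence so is $t\Phi_0p_1$. This is impossible, since $\pi\nmid\Phi_0$ and $p_1(0)$ is a nonzero real number. So $\tilde h(0)$ is constant and $h\in D_m[t]$.

Give each $z_i$ weight $1$ and $t$ weight $-1$. The displayed polynomial is homogeneous, and so is its factor $h$. Let $k=\deg h$. For every variable $z_m$ of $\Phi$, the leading coefficient of $h$ is thus represented by a form of degree $k$ that involves neither $z_m$ nor a free variable. Any two of these forms are congruent modulo $\Phi$. If $k<d$, they are all equal and therefore involve no variable. This is absurd for a nonzero form of positive degree.

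\emph{Step 3: $\deg h\le d$.}
For a matrix $H$ over a field and an indeterminate $\zeta$,
\[
\rank(H+\zeta\beta\gamma^T)=\min\left\{\rank\begin{pmatrix}H&\beta\end{pmatrix},\ \rank\begin{pmatrix}H\\ \gamma^T\end{pmatrix}\right\}.
\]
Indeed, both sides equal $\rank H+1$ if $\beta$ is outside the column space and $\gamma^T$ is outside the row space of $H$. Otherwise both equal $\rank H$. Iterating this identity gives the known rank formula for generic rank-one perturbations; compare \cite{Lov,Mur}.

Write $L=L_0+L_1$, where $L_1$ collects the terms with free variables. Let $\tau$ be a root of $h$ in an algebraic closure of $\K_0$. The matrix $\Id-\tau L_0-\tau L_1$ is singular, with the free variables as indeterminates. Applying the identity to each of them in turn, we obtain a partition $I_1\cup I_2$ of the free indices such that
\[
\rank\begin{pmatrix}\Id-\tau L_0&(\beta_i)_{i\in I_1}\\ (\gamma_i^T)_{i\in I_2}&0\end{pmatrix}\le n-1 .
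\]
Let $U$ and $V$ be real matrices whose columns are bases of $\{\beta_i:i\in I_1\}^\perp$ and $\{\gamma_i:i\in I_2\}^\perp$. Let $a$ and $a'$ be their numbers of columns, and put
\[
\ell=a+a'-n,\qquad N(t)=U^T(\Id-tL_0)V .
\]
The bordered matrix has rank $(n-a)+(n-a')+\rank N(\tau)$. Hence $\rank N(\tau)\le\ell-1$, and in particular $\ell\geq1$. Moreover, for every $n\times n$ matrix $H$, Sylvester's inequality gives
\begin{equation}\label{syl}
\rank U^THV\ge\rank H-n+\ell .
\end{equation}
Taking $H=\Id$, we get $\rank N(0)\ge\ell$. Thus $h$ divides all $\ell\times\ell$ minors of $N(t)$, and one of them is nonzero. So $\deg h\le\ell$.

Next take $H=L_1$, for which $U^TL_1V=0$. The polynomial $\det L$ is multi-affine, so $\det L/\Phi$ is a form of degree $n-d$ in the free variables. By Cauchy--Binet, the indices of any of its monomials have independent vectors $\beta_i$ and independent vectors $\gamma_i$. Hence $\rank L_1\ge n-d$, and \eqref{syl} gives $\ell\le d$. Together with Step 2, we conclude that
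\[
\deg h=\ell=d\ge2 .
\]

\emph{Step 4: the case of equality.}
All $d\times d$ minors of $N(t)$ vanish at $\tau$. So every minor of size $d+1$ has a double root at $\tau$ and is divisible by $h^2$. Since $2d>d+1$, these minors vanish identically. Thus $N(t)$ and $N(0)$ both have rank $d$.

By degree, every $d\times d$ minor of $N(t)$ equals $h(t)$ times the same minor of $N(0)$. The column spaces of $N(t)$ and $N(0)$ therefore have proportional Pl\"ucker coordinates and coincide. The same holds for the row spaces. Consequently, over $\K_0$, the column and row spaces of $U^TL_0V$ are contained in those of the real matrix $N(0)$. These inclusions are real linear equations in $z$ that hold modulo $\Phi$. As $d\ge2$, they hold identically.

Write $N(0)=W_1W_2$, where $W_1$ has $d$ columns and $W_2$ has $d$ rows. Then
\[
U^TL(z)V=U^TL_0(z)V=W_1\bar L(z)W_2,
\]
where $\bar L(z)$ is a $d\times d$ matrix of linear forms in the variables of $\Phi$. It follows that $h(t)=\det(\Id-t\bar L)$ in $\K_0[t]$. Since $\deg h=d$, the polynomial $\det\bar L$ is not divisible by $\Phi$.

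On the other hand, \eqref{syl} shows that $L(z)$ is singular at every complex zero of $\det\bar L$. So every irreducible factor of $\det\bar L$ divides $\det L$. Such a factor involves no free variable, so it is a constant multiple of $\Phi$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
A species whose row of $S$ is zero has a zero row in $C$. Its symbols do not occur in $L$, and we ignore it. For any other species $m$, the existence of a flux gives a reaction $j$ with $S_{mj}<0$. Then $m$ is a reactant of $j$, so $G_{mm}=\sum_jS_{mj}R_{jm}$ is a nonzero linear form in the symbols of $m$.

By Lemma \ref{dense}, there is a generic zero $R$ of $F$ at which $A\ne0$, and at which $G_{mm}\neq0$ unless the form $G_{mm}$ is a multiple of $F$. This exception can occur for at most one $m$, and only if $\bM_F=\{m\}$. We rescale the columns of $R$:
\[
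L(z)=BR\diag(z)C=\sum_mz_m\beta_m\gamma_m^T,\qquad\beta_m=BRe_m,\quad\gamma_m^T=e_m^TC .
\]
Here $\gamma_m^T\beta_m=G_{mm}$.

If every monomial of $F$ involves all of $\bM_F$, then $R\diag(z)$ is a zero of $F$ for all $z$, and Lemma \ref{linalg}(a) applies.

Otherwise, some monomial of $F$ omits a species $m_0\in\bM_F$. Then $|\bM_F|\ge2$, so all $G_{mm}$ are nonzero. The polynomial $\det L(z)$ vanishes at $z=(1,\dots,1)$. Its derivative with respect to $z_{m_0}$ at this point is $P/F$ times a proper partial sum of $F$, and so is nonzero. Hence $(1,\dots,1)$ is a regular zero of an irreducible factor $\Phi$ of $\det L(z)$, and $\Phi$ is not a multiple of a variable. At nearby zeros $z$ of $\Phi$, the matrix $R\diag(z)$ is a zero of $F$, because $P/F\ne0$. Lemma \ref{linalg}(b) applies.

In both cases we find zeros of $F$, arbitrarily close to $R$, without eigenvalues in $i\R\setminus\{0\}$. Those close enough are generic and have $A\ne0$, so they satisfy (SN1). Finally, (SN1) is an open condition on $\{F=0\}$.
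\end{proof}

\subsection*{Proof of Section \ref{unfold}}

\begin{proof}[Proof of Lemma \ref{realize}]
Fix a symbol $(j,m)$ and abbreviate $s=s^j_m$, $b=b^j_m$, $c=c^j_m$. The function $g=\partial_m\log f_j$ depends only on $x_m$, and
\[
g=\frac{sc}{x_m(1+bx_m^c)},\qquad g'=\frac{g^2}{s}-(c+1)\frac g{x_m}.
\]
For an admissible pair and $c\ge1$, the equation $g(\bar x_m)=r'_{jm}/r_j$ has a solution $b>0$. We then choose $a_j$ so that $f_j(\bar x)=r_j$. Formula \eqref{Q} follows from
\[
D^2f_j[v,v]=f_j\big((D\log f_j\cdot v)^2+D^2\log f_j[v,v]\big).
\]
For the last claim, start with all exponents equal to $1$. If $Q=0$, raise $c^j_m$ to $2$ for one symbol $(j,m)\in X_F$, and readjust $a_j$ and $b^j_m$. This changes $Q$ by $-y_{jm}v_m/\bar x_m$, which is nonzero by Lemma \ref{kernel}.
\end{proof}

\subsection*{Proofs of Section \ref{MM}}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\nu=|X_F|$ and use the coordinates $\xi_e=\log r'_e$, $e\in X_F$. In them, $F=\sum_J\kappa_Je^{\langle\xi,\mathbf 1_J\rangle}$, and $\Sigma$ projects onto an open piece $\Sigma'$ of the smooth hypersurface $\{F=0\}$ in $\R^\nu$. We study the map
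\[
\Gamma(\xi,\theta)=\theta\,\nabla_\xi F=\theta\sum_J\kappa_Je^{\langle\xi,\mathbf 1_J\rangle}\mathbf 1_J
\]
on the $\nu$-dimensional manifold $\Sigma'\times\R_{>0}$. Its values lie in $Y$, because the coefficients of the vectors $\mathbf 1_J$ sum to zero.

Restrict $\Gamma$ to a small neighbourhood of a point where its rank $k$ is maximal. By the constant rank theorem, it is then a submersion onto a $k$-dimensional submanifold $\Lambda\subseteq Y$, with connected fibres of dimension $\nu-k$. Put $\psi=\langle\xi,\Gamma\rangle$. Since $\Gamma$ is normal to $\Sigma'$, we have $d\psi=\langle\xi,d\Gamma\rangle$. Hence $\psi=\psi_0\circ\Gamma$ for a smooth function $\psi_0$ on $\Lambda$. On the fibre over $y\in\Lambda$, this gives
\[
\langle\xi,u\rangle=d\psi_0(y)\,u\qquad\text{for all }u\in T_y\Lambda .
\]
So $\xi$ stays in an affine space of dimension $\nu-k$ with direction $(T_y\Lambda)^\perp$. On the fibre, $\theta$ is a smooth function of $\xi$. Therefore $\xi$ fills an open subset of that affine space.

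Fix such a $\xi$ and a vector $a\perp T_y\Lambda$. For all small $\tau$,
\[
\sum_J\kappa_Je^{\langle\xi,\mathbf 1_J\rangle}\,e^{\tau\langle a,\mathbf 1_J\rangle}=0 .
\]
Thus the terms of $F$ with any given value of $\langle a,\mathbf 1_J\rangle$ sum to zero at $\xi$. By genericity, $\langle a,\mathbf 1_J\rangle$ does not depend on $J$, which means $a\perp Y$. Hence $Y\subseteq T_y\Lambda$, and $\Lambda$ is open in $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Put
\[
\rho_j=\sum_my_{jm}=\omega_j\varphi_j,\qquad\sigma_m=\sum_jy_{jm}.
\]
At a zero of $F$, formula \eqref{y} shows that $y$ vanishes outside $X_F$. So \eqref{Q} becomes
\begin{equation}\label{QK}
Q=\sum_KQ_K-2\sum_{m\in\bM_F}\frac{\sigma_mv_m}{\bar x_m},\qquad
Q_K=\sum_{j\in K\cap\bE_F}\frac1{r_j}\Big(\varphi_j\rho_j+\sum_m\frac{y_{jm}\,r'_{jm}v_m}{s^j_m}\Big).
\end{equation}
Since $\varphi\in\ker S$, the ratio $\varphi_j/r_j$ has a common value $\mu_K$ on each coupling class $K$.

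(a) By \eqref{y} and Euler's identity, (F2) gives $\sigma_m=0$ and (F3) gives $\sum_{j\in K}\rho_j=0$. Suppose $y_{jm}\neq0$. Then $\omega_j\ne0$. By (F1), every other reactant $m'$ of $j$ has $y_{jm'}=0$, and hence $v_{m'}=0$. So $y_{jm}=\rho_j$ and $r'_{jm}v_m=\varphi_j$. Therefore
\[
Q_K=\mu_K(1+1/s_K)\sum_{j\in K}\rho_j=0 .
\]

(b) Let $\Sigma$ be such a set of generic zeros. Suppose that $Q=0$ at each point of $\Sigma$, for all admissible pairs. We show that $F$ is flat.

\emph{Step 1: separating the terms.}
Fix a point of $\Sigma$. As a function of $\br\in\ker S$, each $Q_K$ is a constant divided by a linear form. The forms of different classes are not proportional. Reciprocals of pairwise nonproportional linear forms are linearly independent, and the admissible pairs fill an open set. Hence $Q_K=0$ for every $K$, and $\sigma_mv_m=0$ for every $m\in\bM_F$.

Now $v_m\ne0$ for $m\in\bM_F$, and $\sigma_m$ is $P/F$ times the sum of those terms of $F$ that involve $m$. By genericity, these must be all the terms. This is (F2).

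From now on we fix a flux $\br$. Since $\omega_j\ne0$ for $j\in\bE_F$, we may write
\begin{equation}\label{qj}
0=Q_K=\sum_{j\in K\cap\bE_F}q_j,\qquad q_j=\frac1{\omega_jr_j}\Big(\rho_j^2+\sum_m\frac{y_{jm}^2}{s^j_m}\Big)\ne0 .
\end{equation}

\emph{Step 2: each $j\in\bE_F$ is omitted by some monomial of $F$.}
Otherwise $\rho_j=0$, and so $\varphi_j=0$. Multiply all symbols of the reaction $j$ by a number $\tau\ne1$ close to $1$. The polynomial $F$ is multiplied by $\tau$, so the new point lies in $\Sigma$. The vector $Rv$ is unchanged, so we may keep the kernel vector $v$.

By \eqref{y}, all $y_e$ are multiplied by one factor $\kappa\ne0$. Hence $\omega_k$ is multiplied by $\kappa$ for $k\in\bE_F\setminus\{j\}$, while $\omega_j$ is multiplied by $\kappa/\tau$. For the class $K$ of $j$, the sum in \eqref{qj} becomes $\kappa(\tau-1)q_j\ne0$, a contradiction.

\emph{Step 3: an identity on $Y$.}
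By Step 2 and genericity, $\rho_j\ne0$ on $\Sigma$ for all $j\in\bE_F$. For such $j\in K$ we have $\rho_j=\mu_K\omega_jr_j$, and in particular $\mu_K\neq0$. So \eqref{qj} says that
\begin{equation}\label{Psi}
\Psi_K(y):=\sum_{j\in K\cap\bE_F}\Big(\rho_j(y)+\sum_m\frac{y_{jm}^2}{s^j_m\,\rho_j(y)}\Big)=0,
\end{equation}
where we now regard $\rho_j(y)=\sum_my_{jm}$ as a linear form. The function $\Psi_K$ is rational and homogeneous. By \eqref{y} and Lemma \ref{gauss}, it vanishes at all points of $Y$ where its denominators are nonzero.

\emph{Step 4: (F1) holds.}
Suppose that a reaction $j\in K$ occurs in two symbols of $F$. Take monomials $J$ and $J'$ containing the first and the second symbol, respectively. Put
\[
y^0=\mathbf 1_J-\mathbf 1_{J'},\qquad y^1=\sum_{J''}(\mathbf 1_J-\mathbf 1_{J''}),
\]
where $J''$ runs over all monomials of $F$. Both vectors lie in $Y$. For $k\in\bE_F$, Step 2 shows that $\rho_k(y^1)>0$ if $J$ uses $k$. If $J$ omits $k$, then $\rho_k(y^1)<0$. Hence \eqref{Psi} applies to $y^0+\varepsilon y^1$ for small $\varepsilon\ne0$, and
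\[
0=\lim_{\varepsilon\to0}\varepsilon\,\Psi_K(y^0+\varepsilon y^1)=\sum_{\substack{k\in K\cap\bE_F\\ \rho_k(y^0)=0}}\ \sum_m\frac{(y^0_{km})^2}{s^k_m\,\rho_k(y^1)} .
\]
A reaction $k$ in this sum is used by both of $J,J'$ or by neither. In the second case it contributes zero. In the first case its contribution is nonnegative, and for $k=j$ it is positive. This is a contradiction.

\emph{Step 5: (F3) holds.}
By (F1), each $j\in\bE_F$ has a single symbol $(j,m)\in X_F$. Write $s_j=s^j_m$. Now \eqref{Psi} is the linear identity
\[
\sum_{j\in K\cap\bE_F}(1+1/s_j)\,\rho_j(y)=0\qquad\text{on }Y.
\]
Give the reaction $j$ the weight $1+1/s_j$. The identity says that the total weight of the reactions of $K\cap\bE_F$ omitted by a monomial of $F$ is the same for all monomials. By Step 2, this weight is positive.

A monomial cannot omit two reactions $j,k\in K\cap\bE_F$. Indeed, complete it by monomials of the other blocks to a nonzero $n$-Child Selection. This selection still omits $j$ and $k$, and its reactions give a basis of the column space of $S$. Expressing column $j$ in this basis yields a vector in $\ker S$ whose coordinate $j$ is nonzero and whose coordinate $k$ is zero. This contradicts the coupling of $j$ and $k$.

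So every monomial omits exactly one reaction of $K\cap\bE_F$. By Step 2 each of these reactions is omitted by some monomial, so their weights are equal. This is (F3).
\end{proof}

\subsection*{Proofs of Section \ref{main}}

\begin{proof}[Proof of Theorems \ref{general} and \ref{thmMM}]
Suppose that a saddle-node bifurcation occurs. By Theorem \ref{SN} there are nondegenerate equilibria nearby, so $P\not\equiv0$. At the bifurcation point, $\br'>0$ and $P=0\neq A$. Some block vanishes there. It is mixed because $\br'>0$, and simple because $A\neq0$. If the kinetics is of Michaelis--Menten type, then (SN3) and Proposition \ref{dichotomy}(a) show that this block is not flat.

Conversely, let $F$ be a mixed simple block, and let $\Sigma$ be the set provided by Proposition \ref{hyp}. On $\Sigma$, condition (SN1) holds. So does (SN2) for $\lambda=a_\eta$ with $\eta\in\bE_F$, by Section \ref{unfold}. Lemma \ref{realize} provides Hill rates as in (ii) that also satisfy (SN3). If $F$ is not flat, then Proposition \ref{dichotomy}(b) and Lemma \ref{realize} provide Michaelis--Menten rates that do so. Finally, (ii) implies (i) because Hill rates are monotone chemical.
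\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Let $F$ be a mixed block, not flat in case (b). By Lemmas \ref{kernel} and \ref{realize} and Proposition \ref{dichotomy}(b), there are rates of the required type and an equilibrium at which $\ker L$ is one-dimensional and (SN2), (SN3) hold. Lyapunov--Schmidt reduction \cite{GS} turns the equilibrium equation into a scalar equation $\psi(\zeta,\lambda)=0$, with $\psi=\psi_\zeta=0$ and $\psi_\lambda\psi_{\zeta\zeta}\ne0$ at this point. For $\lambda$ on one side, this equation has two simple zeros. They correspond to two nondegenerate equilibria.

Conversely, let $x\ne\tilde x$ be positive equilibria in one compatibility class. If $P\equiv0$, both are degenerate, so assume $P\not\equiv0$. For the rest of this proof, put
\[
v=\tilde x-x\in\im S,\qquad\varphi=f(\tilde x)-f(x)\in\ker S .
\]
The affine space $\mathcal A=\{\br':R(\br')v=\varphi\}$ contains the positive point given by $\int_0^1Df(x+\theta v)\,d\theta$. The polynomial $P$ vanishes on $\mathcal A$. Hence a single block $F$ vanishes on all of $\mathcal A$, and it is mixed. This proves (a).

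For (b), suppose that the kinetics is of Michaelis--Menten type and that $F$ is flat. We show that $x$ is degenerate; the same argument applies to $\tilde x$.

Call $(j,m)\in X_F$ \emph{pinned} if $v_m\ne0$ and $v$ vanishes at all other reactants of $j$. On $\mathcal A$, a pinned symbol has the value $\varphi_j/v_m$. By (F1), the remaining symbols of $F$ take arbitrary values on $\mathcal A$, independently of each other.

Let $(j,m)$ be pinned, with $j\in K$. Put $u_m=1/\tilde x_m-1/x_m\neq0$ and $t_j=x_m/(1+b^j_mx_m)$. Then
\[
\frac{f_j(\tilde x)}{f_j(x)}=(1+t_ju_m)^{-s_K},\qquad\partial_mf_j(x)=\frac{s_K\,t_j\,f_j(x)}{x_m^2}.
\]
Both $f(x)$ and $f(\tilde x)$ are fluxes, so the first ratio depends only on $K$. Hence so does the nonzero number $\theta_K=t_ju_m$. It follows that
\[
\partial_mf_j(x)=\frac{\varphi_j}{v_m}\,\kappa_K\,\delta_m,\qquad
\kappa_K=\frac{s_K\theta_K}{(1+\theta_K)^{-s_K}-1}\ne0,\qquad\delta_m=\frac{v_m}{u_mx_m^2}\ne0 .
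\]
Set $\kappa_K=1$ and $\delta_m=1$ for the classes and species that have no pinned symbol. The numbers $\partial_mf_j(x)/(\kappa_K\delta_m)$, for $(j,m)\in X_F$ and $j\in K$, are the $X_F$-coordinates of a point of $\mathcal A$. They therefore form a zero of $F$. By (F2) and (F3), removing the factors $\kappa_K\delta_m$ multiplies all monomials of $F$ by the same number. So $F$ vanishes at $Df(x)$, and $x$ is degenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $n=M$, every monomial of a block $F$ involves all of $\bM_F$. The same then holds for every multiple of $F$, and the first claim follows from \eqref{CB}.

The members of an SN-pair differ on only one block. Otherwise, take the monomial of the second member on one block where they differ, and the monomials of the first member on all other blocks. This gives a nonzero Child Selection that is closer to both. The one block on which they differ is mixed, and it is simple by the first claim.

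(b) The columns of the inflows span $\R^M$. So the coordinates of a vector in $\ker S$ at all other reactions can be prescribed freely, and no two reactions with reactants are coupled. Condition (F3) would then require every monomial of $F$ to omit a given reaction of $\bE_F$, which is absurd.

(c) Here $n=M$. Selecting all outflows gives the coefficient $(-1)^M$. Completing a $k$-Child Selection by outflows multiplies its coefficient by $(-1)^{M-k}$. So there is a mixed block exactly when some Child Selection is bad. Selecting all outflows but one shows, by (a), that every block is simple. By (b), no block is flat.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NP}]
Tseng \cite{Tse} proved that it is NP-complete to decide whether a square integer matrix has a negative principal minor. Given such a matrix $H$, write $-H=T^+-T^-$ with nonnegative integer matrices $T^\pm$. For each index $i$, take two species $m_i$ and $m_i'$, an inflow to each of them, and the reactions
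\[
m_i\to\emptyset,\qquad m_i+m_i'\to\emptyset,\qquad m_i\to m_i+\sum_l\big(T^+_{li}\,m_l+T^-_{li}\,m_l'\big).
\]
A flux is obtained by making the reactions of the second type fast and balancing with the inflows.

Collect the symbols in diagonal matrices: $D_1$ for the first type, $D_2$ and $D_2'$ for the second, and $D_3$ for the third. Then
\[
G=\begin{pmatrix}T^+D_3-D_1-D_2&-D_2'\\ T^-D_3-D_2&-D_2'\end{pmatrix},\qquad P=\det D_2'\cdot\det(D_1+HD_3).
\]
The coefficients of $P$ are the principal minors of $H$, including the empty minor $1$. So there is a mixed block if and only if $H$ has a negative principal minor.

A mixed block contains some species $m_i$. Assign to each $m_l$ with $l\ne i$ its outflow, and to each $m_l'$ its reaction of the second type. This Child Selection omits only $m_i$ and has coefficient $\pm1$. By Corollary \ref{cor}(a) and (b), every mixed block is simple and not flat. Each of the properties in question is therefore equivalent to the existence of a negative principal minor of $H$.
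\end{proof}

\end{document}
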